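\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sing}{\mathrm{sing}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The sharp entropy bound outside the Julia set of a polynomial-like map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a polynomial-like map in $\C^k$ of topological degree $d_t\geq 2$. Let $\lambda_{k-1}$ be its dynamical degree of order $k-1$ defined by smooth forms, which is at most the degree $d_{k-1}$ defined by currents. We prove that ergodic measures of entropy larger than $\log\lambda_{k-1}$ are supported on the Julia set, and that this threshold is sharp. We also prove that $\lambda_{k-1}<d_t$ always holds, so that the threshold is below the topological entropy for every polynomial-like map. Along the way, we show that $d_{k-1}<d_t$ if and only if the filled-in Julia set lies in no proper analytic set, and that the equilibrium measure is always exponentially mixing.
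\end{abstract}

\maketitle

\section{Introduction}

A holomorphic endomorphism of $\P^k$ of algebraic degree $d\geq 2$ has a unique measure of maximal entropy $k\log d$, whose support is called the Julia set. When $k\geq2$, there may be measures of positive entropy away from this set. De Th\'elin \cite{dT06} and Dinh \cite{Di07} proved, by means of the Green current, that their entropy is at most $(k-1)\log d$. This paper is devoted to the corresponding problem for polynomial-like maps.

\medskip

Following Dinh and Sibony \cite{DS03,DS10}, a \emph{polynomial-like map} is a proper holomorphic map $f:U\to V$, with $V\subset\C^k$ open and convex and $U\Subset V$ open. Its topological degree $d_t$ is always assumed to be at least $2$. The normalized pull-backs of volume forms by $f^n$ converge to the \emph{equilibrium measure} $\mu$, which has maximal entropy $\log d_t$. The support $J$ of $\mu$ is the \emph{Julia set}. It is contained in the \emph{filled-in Julia set} $K:=\bigcap_n f^{-n}(V)$, which carries all the invariant measures.

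There are two natural dynamical degrees of order $k-1$ in this setting. With $\omega:=dd^c\|z\|^2$, they are
\begin{equation}\label{e:degrees}
\lambda_{k-1}:=\limsup_{n\to\infty}\|(f^n)_*\omega\|_U^{1/n}
\qquad\text{and}\qquad
d_{k-1}:=\limsup_{n\to\infty}\sup_S\|(f^n)_*S\|_U^{1/n},
\end{equation}
where $S$ ranges over the positive closed $(1,1)$-currents of mass at most $1$ on $U$.\footnote{In \cite{DS10} these degrees are written $d_{k-1}$ and $d^*_{k-1}$, respectively. Our $d_{k-1}$ is that of \cite{BBR}.} One has $\lambda_{k-1}\leq d_{k-1}\leq d_t$, see \cite{DS10,BDR}. The map has \emph{dominant topological degree} if $d_{k-1}<d_t$.

For maps with dominant topological degree, Bazarbaev, Bianchi, and Rakhimov \cite{BBR} proved that ergodic measures of entropy larger than $\log\sqrt{d_{k-1}d_t}$ are supported on $J$. Their precise threshold is $\log\beta$, where
\[
\beta:=\max\{d_{k-1},\gamma_0d_t\}\leq\sqrt{d_{k-1}d_t}
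\]
and $\gamma_0$ is the exponential rate at which $d_t^{-n}(f^n)_*$ contracts pluriharmonic functions to constants. To our knowledge, this is the best bound so far. Related results have since been obtained for automorphisms of compact K\"ahler manifolds \cite{BBoR} and for H\'enon--Sibony maps \cite{Bo}. Bianchi and He \cite{BH} have shown that, when $d_{k-1}<d_t$, ergodic measures of entropy larger than $\log d_{k-1}$ do not charge pluripolar sets.

\medskip

We obtain the sharp bound, and we remove the assumption on the degrees.

\begin{theorem}\label{t:main}
Let $f:U\to V$ be any polynomial-like map of topological degree $d_t\geq2$.
\begin{enumerate}
\item If $\nu$ is an ergodic probability measure with $h_\nu(f)>\log\lambda_{k-1}$, then $\nu$ is supported on $J$. In particular, this holds if $h_\nu(f)>\log d_{k-1}$.
\item We have $\lambda_{k-1}<d_t$.
\end{enumerate}
\end{theorem}

By (2), assertion (1) is never empty: for every polynomial-like map, the entropy outside $J$ is strictly smaller than the topological entropy. In every dimension there are maps with an ergodic measure of entropy exactly $\log\lambda_{k-1}=\log d_{k-1}$ outside $J$. The threshold $\log\lambda_{k-1}$ is also attained for some maps with $\lambda_{k-1}<d_{k-1}<\beta$, and for some maps with $d_{k-1}=d_t$, see Section \ref{ss:examples}. The proof of (2) shows exactly when the last equality occurs.

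\begin{theorem}\label{t:dominant}
For a polynomial-like map $f:U\to V$, the following are equivalent:
\begin{itemize}
\item[(a)] $f$ has dominant topological degree;
\item[(b)] $J$ is not contained in a proper analytic subset of $V$;
\item[(c)] $K$ is not contained in a proper analytic subset of $V$.
\end{itemize}
\end{theorem}

The implication (a)$\Rightarrow$(b) is due to Dinh and Sibony.

\medskip

Theorem \ref{t:main}(1) is proved in Section \ref{s:entropy}. As in \cite{BBR}, we combine Gromov's volume bound \cite{Gr} with an estimate for $(f^n)_*\psi$, where $\psi\geq 0$ vanishes on $J$. The $dd^c$-method of \cite{DS03,DS10} controls this function up to a pluriharmonic term, which is the source of $\gamma_0$. We observe that this term is almost non-negative and has a small integral against $\mu$. It is therefore small, by Harnack's inequality.

Theorem \ref{t:main}(2) is proved in Section \ref{s:gap}. We establish an exponential convergence on the Zariski closure $X$ of $J$, by showing that its failure would force $J$ into a smaller analytic set. We then show that $f^{-n}(V)$ approaches $X$ exponentially fast, and transfer the estimate from $X$ to $V$. The use of Lelong numbers, and of psh functions on invariant analytic sets, is inspired by work on equidistribution in $\P^k$ \cite{FJ,DS08}. Skoda's theorem was combined with exponential bounds on densities in \cite[Lemma 3.4]{BBR}. Section \ref{s:further} contains the proof of Theorem \ref{t:dominant}, consequences for $\mu$, and the examples.

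\section{Preliminaries}\label{s:prelim}

\subsection{Plurisubharmonic functions}
We set $dd^c=\frac i\pi\partial\bar\partial$. A psh function is not allowed to be identically $-\infty$ on any component of its domain. We write $\ell(u,x)$ for the Lelong number of $u$ at $x$, so that $\ell(\log\|z\|,0)=1$. We will use the following classical facts, see \cite{De} and \cite[Appendix A]{DS10}. Here $Y$ is a connected complex manifold with a Hermitian metric, and $L\subset Y$ is compact.

\begin{itemize}
\item[(A1)] If $O\Subset Y$ is open and non-empty, then $\|u\|_{L^1(L)}+\|dd^cu\|_L\lesssim|\sup_Ou|$ for all psh functions $u\leq0$ on $Y$. A sequence of psh functions bounded in $L^1_{loc}$ has a subsequence converging, in $L^1_{loc}$ and almost everywhere, to a psh function.
\item[(A2)] (Skoda) If $u$ is psh, then $e^{-\alpha u}\in L^1(L)$ for some $\alpha>0$. If $\ell(u,x)=0$, then for every $a>0$ the function $e^{-au}$ is integrable near $x$.
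\item[(A3)] The number $\ell(u,x)$ is upper semicontinuous in $x$, and in $u$ for the $L^1_{loc}$ topology. For $c>0$, the set $\{\ell(u,\cdot)\geq c\}$ is a proper analytic subset of $Y$ (Siu).
\item[(A4)] Let $V'\Subset V\subset\C^k$ be open and convex. A positive closed $(1,1)$-current $S$ of finite mass on $V$ has a psh potential $v$ on $V'$ with $\|v\|_{L^1(V')}\lesssim\|S\|_V$, see also \cite[Lemma 2.2]{BDR}.
\end{itemize}

\subsection{Polynomial-like maps}
The degrees \eqref{e:degrees} do not change if the masses of the currents, or of their images, are computed on other neighbourhoods of $K$ relatively compact in $V$ \cite{DS10,BDR}. We replace $V$ by a slightly smaller convex set and $U$ by its preimage. This affects neither $K$, nor $\mu$, nor the degrees. Thus we assume from now on that $V$ is bounded and that $\|Df\|\leq M$ on $U$, for some $M\geq2$. Set $U_n:=f^{-n}(V)$, so that $U_1=U$ and $U_{n+1}\Subset U_n$, and $\omega_n:=(f^n)^*\omega$. Then
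\[
\lambda_{k-1}=\limsup_{n\to\infty}a_n^{1/n},
\qquad\text{where}\quad
a_n:=\|(f^n)_*\omega\|_V=\int_{U_n}\omega\wedge\omega_n^{k-1}.
\]

For a function $\varphi$ on $U$ and $y\in V$, put
\[
\Lambda\varphi(y):=d_t^{-1}\sum_{f(x)=y}\varphi(x),
\]
counting multiplicities. The operator $\Lambda$ preserves continuity, plurisubharmonicity and pluriharmonicity, and $dd^c\Lambda\varphi=d_t^{-1}f_*dd^c\varphi$. Since $Df$ is bounded, $\|\Lambda\varphi\|_{L^1(V)}\lesssim\|\varphi\|_{L^1(U)}$. The following properties are proved in \cite{DS03}, see also \cite{DS10}. They hold without any assumption on the degrees.

\begin{itemize}
\item[(B1)] We have $f^*\mu=d_t\mu$, hence $f_*\mu=\mu$, $f^{-1}(J)=J$, and $\langle\mu,\Lambda\varphi\rangle=\langle\mu,\varphi\rangle$. For every absolutely continuous probability measure $\nu$ on $V$, we have $d_t^{-n}(f^n)^*\nu\to\mu$.
\item[(B2)] For $\varphi\in L^2(\mu)$, we have $\Lambda^n\varphi\to\langle\mu,\varphi\rangle$ in $L^2(\mu)$. In particular, $\mu$ is mixing.
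\item[(B3)] The function $\log|\Jac f|$ is $\mu$-integrable, where $\Jac f:=\det Df$. In particular, the critical set $\Crit(f)$ is $\mu$-negligible.
\end{itemize}
By (B1), images and preimages of $\mu$-negligible sets are $\mu$-negligible.

\begin{lemma}\label{l:sup}
Let $u$ be psh and bounded above on $V$, and set $s_n:=\sup_V\Lambda^nu$. The sequence $(s_n)$ is non-increasing, $s_n\geq\langle\mu,u\rangle$, and
\begin{equation}\label{e:drop}
\|\Lambda^nu-s_n\|_{L^1(U)}+\|dd^c\Lambda^nu\|_U\lesssim s_n-s_{n+1},
\end{equation}
uniformly in $u$ and $n$. If $u$ is continuous and bounded, then $s_n\to\langle\mu,u\rangle$.
\end{lemma}

\begin{proof}
We have $s_{n+1}\leq\sup_U\Lambda^nu\leq s_n$ and $s_n\geq\langle\mu,\Lambda^nu\rangle=\langle\mu,u\rangle$. Applying (A1) to $\Lambda^nu-s_n$ gives \eqref{e:drop}. If $u$ is continuous and bounded, the right-hand side of \eqref{e:drop} tends to $0$, and the average of $\Lambda^nu$ on $U$ tends to $\langle\mu,u\rangle$ by (B1).
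\end{proof}

\section{Proof of Theorem \ref{t:main}(1)}\label{s:entropy}

\subsection{Preparatory lemmas}
The first lemma eliminates the contribution of pluriharmonic functions.

\begin{lemma}\label{l:harnack}
Let $\psi\geq0$ be a smooth function with compact support in $\C^k$ which vanishes on $J$. For every $\rho>\lambda_{k-1}$ we have
\[
\int_{U_{n+1}}\psi\,\omega_n^k\lesssim\rho^n .
\]
\end{lemma}

\begin{proof}
The integral equals $d_t^n\int_U\Lambda^n\psi\,\omega^k$. With $\theta:=\rho/d_t$, we have to show that $\|\Lambda^n\psi\|_{L^1(U)}\lesssim\theta^n$. This is clear if $\theta\geq1$, so assume that $\theta<1$.

Fix convex open sets with $U\Subset V''\Subset V'\Subset V$. Write $\psi=u^+-u^-$, where $u^\pm$ are smooth and $0\leq dd^cu^\pm\lesssim\omega$. Then $\|dd^c\Lambda^nu^\pm\|_V\lesssim d_t^{-n}a_n\lesssim\theta^n$. By (A4), there are pluriharmonic functions $\eta_n$ on $V'$ such that
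\begin{equation}\label{e:eta}
\|\Lambda^n\psi-\eta_n\|_{L^1(V')}\lesssim\theta^n.
\end{equation}
Applying $\Lambda$, and comparing with \eqref{e:eta} for $n+1$, we get $\|\eta_{n+1}-\Lambda\eta_n\|_{L^1(V')}\lesssim\theta^n$. As $\eta_{n+1}-\Lambda\eta_n$ is pluriharmonic, it is $O(\theta^n)$ uniformly on $J$. Hence
\[
|\langle\mu,\eta_{n+1}\rangle-\langle\mu,\eta_n\rangle|
=|\langle\mu,\eta_{n+1}-\Lambda\eta_n\rangle|\lesssim\theta^n.
\]
Since $\psi\geq0$ and $\langle\mu,\psi\rangle=0$, (B1) gives $\|\Lambda^n\psi\|_{L^1(V')}\to0$. So $\eta_n\to0$ in $L^1(V')$, and therefore uniformly on $J$. Summing the last estimate from $n$ to infinity yields
\[
|\langle\mu,\eta_n\rangle|\lesssim\theta^n.
\]

On the other hand, $\Lambda^n\psi\geq0$. By \eqref{e:eta} and the mean value property, there is $C>0$ such that $\eta_n+C\theta^n\geq0$ on $V''$ for all $n$. As $J\subset U$, Harnack's inequality in $V''$ gives
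\[
\sup_U(\eta_n+C\theta^n)\lesssim\inf_U(\eta_n+C\theta^n)\leq\langle\mu,\eta_n\rangle+C\theta^n\lesssim\theta^n.
\]
Thus $|\eta_n|\lesssim\theta^n$ on $U$, and we conclude by \eqref{e:eta}.
\end{proof}

The second lemma is a version of the Chern--Levine--Nirenberg inequality. Similar integrations by parts are used in \cite{DS03,DS10} to bound the topological entropy.

\begin{lemma}\label{l:cln}
Let $Y\subset\C^k$ and $D_1\Subset D_2\subset D\subset\C^m$ be open sets, and let $G:Y\to D$ be a proper holomorphic map. For $0\leq q\leq k$ and every bounded smooth psh function $\Phi\geq0$ on $Y$, we have
\[
\int_{G^{-1}(D_1)}(dd^c\Phi)^q\wedge\omega^{k-q}
\leq C\|\Phi\|_\infty^q\int_{G^{-1}(D_2)}(dd^c\|G\|^2)^q\wedge\omega^{k-q},
\]
where $C$ depends only on $D_1$, $D_2$, and $q$.
\end{lemma}

\begin{proof}
Let $\chi\geq0$ be smooth with compact support in $D$, and let $T$ be a product of $k-1$ smooth positive closed $(1,1)$-forms on $Y$. Since $\chi\circ G$ has compact support, Stokes' formula gives
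\[
\int(\chi\circ G)\,dd^c\Phi\wedge T=\int\Phi\,G^*(dd^c\chi)\wedge T
\leq C_\chi\|\Phi\|_\infty\int_{G^{-1}(\mathrm{supp}\,\chi)}dd^c\|G\|^2\wedge T.
\]
Apply this $q$ times, with cut-off functions supported in $D_2$, the first one equal to $1$ on $D_1$ and each of the others equal to $1$ on the support of the previous one.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}(1)}
For a compact set $F\subset K$, let $h_t(f,F)$ be the topological entropy of $f$ on $F$, defined through separated subsets of $F$. If $\nu$ is ergodic and $\nu(F)>0$, then $h_\nu(f)\leq h_t(f,F)$. This is the relative variational principle, a consequence of the Brin--Katok formula \cite{BK}. A measure on $K$ which is not supported on $J$ charges a compact subset of $K\setminus J$. So it suffices to prove the following statement.

\begin{theorem}
For every non-empty compact set $F\subset K\setminus J$, we have $h_t(f,F)\leq\log\lambda_{k-1}$.
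\end{theorem}

\begin{proof}
Fix $\rho>\lambda_{k-1}$ and open sets with $F\subset W\Subset W'\Subset U_2\setminus J$. For $n\geq 1$, the set
\[
\Gamma_n:=\{(z,f(z),\dots,f^n(z)):z\in U_n\}
\]
is a closed $k$-dimensional submanifold of $U^n\times V$. In the parameter $z$, its K\"ahler form is $dd^c\Phi_n$, where $\Phi_n:=\sum_{j=0}^n\|f^j\|^2$ satisfies $0\leq\Phi_n\lesssim n$.

Take $\varepsilon>0$ smaller than $\dist(F,\partial W)$ and $\dist(K,\partial U_2)$, and let $E\subset F$ be $(n+1,\varepsilon)$-separated. The balls of radius $\varepsilon/2$ centred at the points of $\Gamma_n$ above $E$ are disjoint and contained in $W\times(U_2)^n$. By Lelong's inequality, the volume of $\Gamma_n$ in each of them is at least $\varepsilon^{2k}$ times a constant depending only on $k$. Hence
\[
\varepsilon^{2k}\,\#E\lesssim\int_{W\cap U_{n+2}}(dd^c\Phi_n)^k
\lesssim n^k\int_{W'\cap U_{n+1}}(\omega+\omega_n)^k.
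\]
The second inequality is Lemma \ref{l:cln} for $G=(\mathrm{id},f^n):U_n\to V\times V$, with $D_1=W\times U_2$ and $D_2=W'\times U$. Now
\[
(\omega+\omega_n)^k\leq\omega_n^k+k\,\omega\wedge(\omega+\omega_n)^{k-1}.
\]
Lemma \ref{l:harnack}, for a function $\psi$ equal to $1$ on $W'$, gives $\int_{W'\cap U_{n+1}}\omega_n^k\lesssim\rho^n$. Lemma \ref{l:cln}, for $G=f^n$, $D_1=U$, $D_2=V$, $q=k-1$, and $\Phi=\|z\|^2+\|f^n\|^2$, gives
\[
\int_{U_{n+1}}\omega\wedge(\omega+\omega_n)^{k-1}\lesssim a_n\lesssim\rho^n.
\]
Therefore $\#E\lesssim\varepsilon^{-2k}n^k\rho^n$, so that $h_t(f,F)\leq\log\rho$. We conclude by letting $\rho\to\lambda_{k-1}$.
\end{proof}

\section{Proof of Theorem \ref{t:main}(2)}\label{s:gap}

We will prove the following estimate.

\begin{theorem}\label{t:decay}
There are $C>0$ and $0<\theta<1$ such that, for every psh function $u$ of class $\mathcal C^2$ on $\C^k$ and every $n\geq0$,
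\[
\sup_V\Lambda^nu-\langle\mu,u\rangle\leq C\theta^n\|u\|_{\mathcal C^1(V)}.
\]
\end{theorem}

For $u=\|z\|^2$, this estimate and \eqref{e:drop} give $d_t^{-n}\|(f^n)_*\omega\|_U\lesssim\theta^n$. Hence $\lambda_{k-1}\leq\theta d_t$, which is Theorem \ref{t:main}(2).

\subsection{The Zariski closure of the Julia set}\label{ss:closure}
Let $X$ be the smallest analytic subset of $V$ containing $J$. We may have $X=V$. By minimality, every irreducible component $X_i$ of $X$ meets the compact set $J$, so there are finitely many of them. For the same reason, $J\cap X_i$ lies in no proper analytic subset of $X_i$, and some point of $J$ belongs to $X_i$ and to no other component. The last property implies that $\mu(X_i)>0$.

\begin{lemma}\label{l:X}
We have $f^{-1}(X)\subset X$. The set $X$ has pure dimension $p\geq1$, and $\mu(X_\sing)=0$.
\end{lemma}

\begin{proof}
Let $Y$ be an irreducible component of $f^{-1}(X_i)$. Since $f$ is finite, open and proper, $\dim Y=\dim X_i$ and $f(Y)=X_i$. As $f^{-1}(J)=J$, the analytic subset $f(Y\cap X)$ of $X_i$ contains $J\cap X_i$, so it equals $X_i$. Thus $\dim(Y\cap X)=\dim Y$, that is, $Y\subset X$.

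Let $X'$ be the union of the components of maximal dimension $p$. By the above, $f^{-1}(X')\subset X'$. Since $\mu(X')>0$, ergodicity gives $\mu(X')=1$. Hence $J\subset X'$ and $X'=X$. If $p=0$, then $J$ is finite and $f$ permutes it. Each point of $J$ then has a single preimage, so $J\subset\Crit(f)$, which contradicts (B3).

Suppose that $x\in X_\reg\setminus\Crit(f)$ and $f(x)\in X$. The set $f^{-1}(X)\subset X$ has pure dimension $p$, so it coincides with $X$ near $x$. It follows that $f(x)\in X_\reg$. Therefore $f^{-1}(X_\sing)\subset X_\sing\cup\Crit(f)$. By (B3) and ergodicity, $\mu(X_\sing)$ is $0$ or $1$, and the minimality of $X$ excludes the value $1$.
\end{proof}

For $n\geq1$, consider the analytic set
\[
Z_n:=X_\sing\cup\Big(X\cap f^n\big(\Crit(f^n)\cup(X_\sing\cap U_n)\big)\Big).
\]
It is $\mu$-negligible, so it contains no $X_i$ and has dimension less than $p$. A point $y\in X\setminus Z_n$ has $d_t^n$ distinct preimages under $f^n$, all in $X_\reg$. At each of them, $f^n$ is a local biholomorphism sending the germ of $X$ onto the germ of $X$ at $y$.

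\begin{lemma}\label{l:primitive}
There is $N\geq1$ such that $f^N(X_i\cap U_N)\supset X$ for every $i$.
\end{lemma}

\begin{proof}
Since $\mu$ is mixing, there is $N$ such that $\mu(X_i\cap f^{-N}(X_j))>0$ for all $i,j$. Hence we can find $x\in X_i$ with $f^N(x)\in X_j\setminus Z_N$. The analytic set $f^N(X_i\cap U_N)$ contains a neighbourhood of $f^N(x)$ in $X_j$, so it contains $X_j$.
\end{proof}

The sequence $\sup_V\Lambda^nu$ is non-increasing, so it is enough to prove Theorem \ref{t:decay} for $f^N:U_N\to V$. This map has the same $K$, $\mu$, and $X$ as $f$. \emph{In the rest of this section we assume that $N=1$.}

\subsection{Speed of convergence on $X$}\label{ss:onX}
Let $\pi:\widetilde X\to X$ be a resolution of singularities. It is proper, it is an isomorphism over $X_\reg$, and $\widetilde X$ has one connected component for each $X_i$. Let $\Pc$ be the cone of psh functions on $X_\reg$ which are bounded above. Such functions extend uniquely to psh functions on $\widetilde X$, and we identify them with their extensions. For $u\in\Pc$, the function $\Lambda u$ is defined, psh and bounded above on $X\setminus Z_1$. It extends to an element of $\Pc$, still denoted by $\Lambda u$. Set
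\[
m(u):=\sup_{X_\reg}u
\qquad\text{and}\qquad
\delta_n(u):=m(\Lambda^nu)-m(\Lambda^{n+1}u)\geq0.
\]

If $u\leq0$, Lemma \ref{l:primitive} gives $m(\Lambda u)\leq d_t^{-1}\sup_{X_i\cap X_\reg\cap U}u$ for every $i$. We will need a bound in the opposite direction, and for this we use a longer drop. Namely, assume that $m(u)=0$ and write
\[
c_i:=-\sup_{X_i\cap X_\reg\cap U}u\geq0 .
\]
The inequality just stated reads $c_i\leq d_t\,\delta_0(u)$, so the single drop $\delta_0(u)$ already controls all the $c_i$. Applying (A1) on each component of $\widetilde X$, we obtain, for every compact set $L\subset\widetilde X$,
\begin{equation}\label{e:L1}
\|u-m(u)\|_{L^1(L)}\leq C_L\,\delta_0(u)\qquad\text{for all }u\in\Pc.
\end{equation}

Let $\sigma$ be the probability measure proportional to $\omega^p$ on $X_\reg\cap U$. On $\widetilde X$, it has compact support and bounded density. Set $\sigma_n:=d_t^{-n}(f^n)^*\sigma$, so that $\langle\sigma_n,\varphi\rangle=\langle\sigma,\Lambda^n\varphi\rangle$. For $x\in f^{-n}(X\setminus Z_n)$, let $j_n(x)$ be the modulus of the determinant of $Df^n(x):T_xX\to T_{f^n(x)}X$ in orthonormal bases. Since $f^{-n}(X\cap U)\subset X\cap U$, the change of variables formula gives
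\begin{equation}\label{e:density}
\sigma_n=d_t^{-n}j_n^2\,\mathbf 1_{f^{-n}(X\cap U)}\,\sigma\leq e^{An}\sigma,
\qquad\text{where } A:=2k\log M.
\end{equation}

We record two consequences. First, if $m(u)=0$, then
\[
\delta_1(u)\leq-m(\Lambda^2u)\leq-\langle\sigma_2,u\rangle\leq e^{2A}\|u\|_{L^1(\sigma)}.
\]
By \eqref{e:L1}, there is $C_0\geq1$ such that
\begin{equation}\label{e:step}
\delta_1(u)\leq C_0\,\delta_0(u)\qquad\text{for all }u\in\Pc.
\end{equation}
Second, $\sigma_n\to\mu$ weakly. Indeed, let $u$ be smooth and psh on $\C^k$. Since $\langle\mu,u\rangle\leq m(\Lambda^nu)\leq\sup_V\Lambda^nu$, Lemma \ref{l:sup} gives $m(\Lambda^nu)\to\langle\mu,u\rangle$ and $\delta_n(u)\to0$. By \eqref{e:L1}, $\langle\sigma,\Lambda^nu\rangle\to\langle\mu,u\rangle$. Every test function is a difference of two such functions $u$.

\medskip

The minimality of $X$ is used again in the next lemma.

\begin{lemma}\label{l:sublinear}
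For every $v\in\Pc$, we have $m(\Lambda^nv)=o(n)$.
\end{lemma}

\begin{proof}
We may assume that $v\leq0$, so that $|m(\Lambda^nv)|\leq\int|v|\,d\sigma_n$. For $a>0$, we have $a|v|-An\leq e^{-An}e^{-av}$. Hence, by \eqref{e:density}, for every Borel set $E\subset X_\reg$,
\begin{equation}\label{e:young}
\int_E|v|\,d\sigma_n\leq\frac{An}{a}\,\sigma_n(E)+\frac1a\int_Ee^{-av}\,d\sigma.
\end{equation}
By (A2) on $\widetilde X$, there is $\alpha>0$ such that $e^{-\alpha v}\in L^1(\sigma)$. Taking $a=\alpha$ and $E=X_\reg$ gives $m(\Lambda^nv)=O(n)$.

We claim that $\ell(v,\cdot)=0$ $\mu$-almost everywhere. By the previous bound, $\delta_n(v)$ is bounded along a subsequence. By \eqref{e:L1}, along a further subsequence, $\Lambda^nv-m(\Lambda^nv)$ converges in $L^1_{loc}(\widetilde X)$ to some $w\in\Pc$. The function $\ell(v,\cdot)$ is bounded on $X_\reg\cap U$, because this set is relatively compact in $\widetilde X$. Lelong numbers are additive and invariant under biholomorphisms, so
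\[
\ell(\Lambda^nv,\cdot)=\Lambda^n\big(\ell(v,\cdot)\big)\qquad\text{on }X\setminus Z_n,
\]
hence $\mu$-almost everywhere. By (B2), after one more extraction, these functions converge $\mu$-almost everywhere to the constant $c:=\langle\mu,\ell(v,\cdot)\rangle$. By (A3), $\ell(w,\cdot)\geq c$ $\mu$-almost everywhere. If $c>0$, the theorems of Siu and Remmert show that $\pi(\{\ell(w,\cdot)\geq c\})$ is an analytic subset of $V$ of dimension less than $p$. It has full $\mu$-measure, so it contains $J$. This contradicts the definition of $X$ and proves the claim.

Fix $\varepsilon>0$. By the claim, there is a compact subset of $X_\reg$, of $\mu$-measure larger than $1-\varepsilon$, on which $\ell(v,\cdot)=0$. By (A2), it has an open neighbourhood $O$ in $X_\reg$ on which $e^{-v/\varepsilon}$ is $\sigma$-integrable. Since $\sigma_n\to\mu$ as measures on the compact set $X\cap\overline U$, we have $\sigma_n(O)>1-\varepsilon$ for large $n$. Apply \eqref{e:young} on $O$ with $a=1/\varepsilon$, and on $X_\reg\setminus O$ with $a=\alpha$. We get
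\[
\limsup_{n\to\infty}\frac1n\int|v|\,d\sigma_n\leq A\varepsilon+\frac{A\varepsilon}{\alpha}.
\]
Since $\varepsilon$ is arbitrary, the lemma follows.
\end{proof}

By compactness, this weak estimate improves to an exponential one.

\begin{proposition}\label{p:onX}
There are $C>0$ and $0<\theta_0<1$ such that $\delta_n(u)\leq C\theta_0^n\,\delta_0(u)$ for all $u\in\Pc$ and $n\geq0$.
\end{proposition}

\begin{proof}
We claim that there is $l\geq1$ with the following property: every $u\in\Pc$ satisfies $\delta_j(u)\leq\delta_0(u)/2$ for some $1\leq j\leq l$.

Otherwise, for each $l$ there is $u_l\in\Pc$ with $\delta_j(u_l)>\delta_0(u_l)/2$ for all $1\leq j\leq l$. By \eqref{e:step}, $\delta_0(u_l)>0$, so we can normalize $u_l$ by $m(u_l)=0$ and $\delta_0(u_l)=1$. Then $\Lambda^ju_l\leq-j/2$ for $j\leq l$. By \eqref{e:L1}, a subsequence of $(u_l)$ converges to some $v\in\Pc$, almost everywhere for the volume of $X$. For each $j$, the functions $\Lambda^ju_l$ then converge almost everywhere to $\Lambda^jv$. Hence $m(\Lambda^jv)\leq-j/2$ for all $j$, contradicting Lemma \ref{l:sublinear}.

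Applying the claim repeatedly, we find integers $0=n_0<n_1<\cdots$ with $n_{i+1}-n_i\leq l$ and $\delta_{n_i}(u)\leq2^{-i}\delta_0(u)$. Together with \eqref{e:step}, this gives the result with $\theta_0=2^{-1/l}$ and $C=2C_0^l$.
\end{proof}

Let $u$ be as in Theorem \ref{t:decay}. We have $\delta_0(u)\leq2\sup_V|u|$, and $m(\Lambda^nu)\to\langle\mu,u\rangle$ by Lemma \ref{l:sup}. Therefore
\begin{equation}\label{e:onX}
\sup_X\Lambda^nu-\langle\mu,u\rangle=\sum_{j\geq n}\delta_j(u)\lesssim\theta_0^n\|u\|_{\mathcal C^1(V)}.
\end{equation}
This proves Theorem \ref{t:decay} when $X=V$.

\subsection{Estimates transverse to $X$}
We now assume that $p<k$. By Cartan's Theorem A, there is a holomorphic map $\xi:V\to\C^s$ vanishing on $X$ whose components generate the ideal sheaf of $X$ on a neighbourhood of $\overline U$. We normalize it so that $\|\xi\|\leq1$ on $U$. Set $r:=\dist(U,\partial V)$, $r_1:=\dist(U_2,\partial U)$, and
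\[
H_n(y):=\max_{f^n(x)=y}\|\xi(x)\|\qquad\text{for }y\in V,\ n\geq1.
\]

\begin{lemma}\label{l:attract}
We have $H_n(y+t)\leq\|t\|/r$ for all $y\in X\cap U$ and $\|t\|<r$. Moreover, there is $\kappa>0$ such that $\dist(z,X)\lesssim e^{-\kappa n}$ for all $n\geq 1$ and $z\in U_n$. In particular, $K\subset X$.
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the family of psh functions $w\leq0$ on $V$ whose Lelong number is at least $1$ at every point of $X$. By the Schwarz lemma for psh functions, every $w\in\mathcal G$ satisfies $w(y+t)\leq\log(\|t\|/r)$ for $y\in X\cap U$ and $\|t\|<r$. In particular, its $L^1$ norm on a fixed ball $B(y,r/2)$ is bounded from below. By (A1), there is $c>0$ such that $w\leq-c$ on $U$ for all $w\in\mathcal G$.

The function $H_n$ is continuous and at most $1$. Its logarithm is psh outside the critical values of $f^n$, hence on $V$. Near a point $y\in X\setminus Z_n$, we have $H_n=\max_g\|\xi\circ g\|$, where $g$ ranges over the inverse branches of $f^n$, and each $\xi\circ g$ vanishes at $y$. So $\ell(\log H_n,\cdot)\geq1$ on $X\setminus Z_n$, and on all of $X$ by (A3). Thus $\log H_n\in\mathcal G$, which gives the first assertion.

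If $\log H_n+c(n-1)\leq0$ on $V$, then this function belongs to $\mathcal G$, so $H_{n+1}\leq\sup_UH_n\leq e^{-cn}$. By induction, $H_n\leq e^{-c(n-1)}$ on $V$, that is, $\|\xi\|\leq e^{-c(n-1)}$ on $U_n$. By the \L ojasiewicz inequality, $\dist(\cdot,X)$ is bounded on $\overline U$ by a constant times a positive power of $\|\xi\|$. The second assertion follows.
\end{proof}

\begin{lemma}\label{l:translate}
There is $B>0$, with $e^{-B}<r$, such that
\[
\int|\Lambda^nu(y+t)-\Lambda^nu(y)|\,d\sigma(y)\lesssim2^{-n}\|u\|_{\mathcal C^1(V)}
\]
for all $n\geq1$, all $t\in\C^k$ with $\|t\|\leq e^{-Bn}$, and all $u\in\mathcal C^1(\overline V)$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the Euclidean norm of the vector of minors of order $k-p$ of $D\xi$. At $x\in X_\reg\cap U$, the kernel of $D\xi(x)$ is $T_xX$, and $\Delta(x)>0$ is the product of its $k-p$ non-zero singular values. So $\log\Delta\circ\pi$ is psh on $\widetilde X$, and $\Delta^{-\alpha}\in L^1(\sigma)$ for some $\alpha>0$ by (A2).

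Take $y\in(X\cap U)\setminus Z_n$ and $x\in f^{-n}(y)$, and let $g$ be the local inverse of $f^n$ with $g(y)=x$. Since $\|\xi\circ g\|\leq H_n$, Lemma \ref{l:attract} gives $\|D(\xi\circ g)(y)\|\leq1/r$. Let $j_n^\perp(x)$ be the modulus of the determinant of the map $\C^k/T_xX\to\C^k/T_yX$ induced by $Df^n(x)$, for the quotient norms. The identity $D\xi(x)=D(\xi\circ g)(y)\circ Df^n(x)$ passes to these quotients, and gives $\Delta(x)\leq r^{p-k}j_n^\perp(x)$. Hence
\begin{equation}\label{e:jac}
|\Jac f^n(x)|=j_n(x)\,j_n^\perp(x)\geq r^{k-p}j_n(x)\,\Delta(x).
\end{equation}

Set $b:=(A+1)/\alpha$. Let $E_n$ be the set of points $x$ as above for which $j_n(x)<1$ or $\Delta(x)<e^{-bn}$. By \eqref{e:density} and Markov's inequality,
\begin{equation}\label{e:bad}
\sigma_n(E_n)\leq d_t^{-n}+e^{An}e^{-\alpha bn}\int\Delta^{-\alpha}d\sigma\lesssim2^{-n}.
\end{equation}

Suppose that $x\notin E_n$. From \eqref{e:jac} and $\|Df^n(x)\|\leq M^n$ we get $\|Df^n(x)^{-1}\|\lesssim e^{bn}M^{kn}$. The points $f^j(x)$, $0\leq j<n$, lie in $U_2$. So $f^n$ is defined on $B(x,r_1M^{-n})$, with values in the bounded set $V$. By Cauchy's estimates, its second derivatives are $O(M^{2n})$ on the ball of half that radius. The quantitative inverse function theorem now shows that $g$ extends to an inverse branch $g:B(y,e^{-B_0n})\to U$ of $f^n$, where $B_0$ is independent of $n$ and $x$. We may assume that $e^{-B_0}<r$, and we set $B:=B_0+1$. For $\|t\|\leq e^{-Bn}$, the Schwarz lemma gives $\|g(y+t)-x\|\lesssim e^{-n}$.

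Two inverse branches on a ball which agree at one point are equal. So the points $g(y+t)$ associated with the different $x\in f^{-n}(y)\setminus E_n$ are distinct simple preimages of $y+t$. The other preimages of $y+t$, counted with multiplicity, are as many as the points of $f^{-n}(y)\cap E_n$. It follows that
\[
|\Lambda^nu(y+t)-\Lambda^nu(y)|\lesssim\big(e^{-n}+\Lambda^n\mathbf 1_{E_n}(y)\big)\|u\|_{\mathcal C^1(V)}.
\]
We conclude by integrating against $\sigma$ and using \eqref{e:bad}.
\end{proof}

\subsection{End of the proof of Theorem \ref{t:decay}}
We use the submean inequality on analytic sets: if $\varphi\geq0$ is continuous and psh on a ball $B(y,\tau)\subset V$ with $y\in X$, then
\begin{equation}\label{e:submean}
\varphi(y)\leq c_p\,\tau^{-2p}\int_{X\cap B(y,\tau)}\varphi\,\omega^p,
\end{equation}
where $c_p$ depends only on $p$. Indeed, the current $\varphi[X]$ and its $dd^c$ are positive, so the right-hand side is non-decreasing in $\tau$ \cite{Sk}. For a suitable $c_p$, its limit as $\tau\to0$ is $\varphi(y)$ times the multiplicity of $X$ at $y$.

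Let $u$ be as in the theorem, with $\|u\|_{\mathcal C^1(V)}\leq1$. Fix an integer $q$ with $\kappa q>B$, and let $n$ be large. By Lemma \ref{l:attract}, every $z\in U_{qn}$ can be written as $z=y+t$, with $y\in X$ and $\|t\|\leq e^{-Bn}<r_1/2$. Since $z\in U_2$, we have $B(y,r_1/2)\subset U$. The function
\[
\varphi:=\max\Big\{\Lambda^nu(\cdot+t)-\sup_X\Lambda^nu,\ 0\Big\}
\]
is continuous and psh on $U$, and $\int\varphi\,d\sigma\lesssim2^{-n}$ by Lemma \ref{l:translate}. By \eqref{e:submean}, $\varphi(y)\lesssim2^{-n}$. Together with \eqref{e:onX}, this gives $\Lambda^nu(z)-\langle\mu,u\rangle\lesssim\theta_0^n+2^{-n}$. Consequently,
\[
\sup_V\Lambda^{(q+1)n}u-\langle\mu,u\rangle
\leq\sup_{U_{qn}}\Lambda^nu-\langle\mu,u\rangle\lesssim\theta_0^n+2^{-n}.
\]
As $\sup_V\Lambda^nu$ is non-increasing, Theorem \ref{t:decay} follows. The proof of Theorem \ref{t:main} is complete. \qed

\section{Further results and remarks}\label{s:further}

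\subsection{Proof of Theorem \ref{t:dominant}}
We first check that shrinking $V$ to $V'\Supset U$, as in Section \ref{s:prelim}, does not affect (b) and (c). If $Y$ is a proper analytic subset of $V'$ containing $J$ (resp.\ $K$), then $f(Y\cap U)$ is a proper analytic subset of $V$ containing $J$ (resp.\ $K$). The converse is clear.

Since $J\subset K\subset X$ by Lemma \ref{l:attract}, both (b) and (c) mean that $X=V$. If (a) holds, then psh functions on $V$ are $\mu$-integrable \cite[Theorem 2.33]{DS10}, and so $X=V$.

Conversely, assume that $X=V$. Then Lemma \ref{l:primitive} holds with $N=1$. Let $S$ be a positive closed $(1,1)$-current of mass at most $1$ on $V$. Let $v$ be its potential given by (A4) on a convex neighbourhood of $\overline U$, and set $u:=\Lambda v\in\Pc$. The submean inequality bounds $m(u)\leq\sup_Uv$ from above, and \eqref{e:density} bounds $m(\Lambda u)\geq\langle\sigma_2,v\rangle$ from below, both uniformly in $S$. So $\delta_0(u)\lesssim1$. By \eqref{e:drop} and Proposition \ref{p:onX},
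\[
d_t^{-n-1}\|(f^{n+1})_*S\|_U=\|dd^c\Lambda^nu\|_U\lesssim\delta_n(u)\lesssim\theta_0^n.
\]
Hence $d_{k-1}\leq\theta_0d_t<d_t$. \qed

\medskip

For instance, every polynomial-like map with an attracting cycle has dominant topological degree.

\subsection{The equilibrium measure of a general polynomial-like map}
The next two properties were established in \cite{DS03} when $\mu$ integrates all psh functions, that is, when the topological degree is dominant.

\begin{corollary}
Let $f$ be any polynomial-like map with $d_t\geq2$.
\begin{enumerate}
\item There is $\theta<1$ such that, for all $\varphi\in\mathcal C^2_c(\C^k)$ and $\psi\in L^\infty(\mu)$,
\[
|\langle\mu,\varphi\,(\psi\circ f^n)\rangle-\langle\mu,\varphi\rangle\langle\mu,\psi\rangle|
\lesssim\theta^n\|\varphi\|_{\mathcal C^2}\|\psi\|_{L^\infty(\mu)}.
\]
\item The Lyapunov exponents of $\mu$ are at least $\frac12\log(d_t/\lambda_{k-1})$, which is positive.
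\end{enumerate}
\end{corollary}

\begin{proof}
(1) For $u$ as in Theorem \ref{t:decay}, the function $\Lambda^nu-\langle\mu,u\rangle$ has zero mean. Its norm in $L^1(\mu)$ is therefore at most twice its supremum. Write $\varphi$ as a difference of two such functions $u$, with norms $O(\|\varphi\|_{\mathcal C^2})$, and use the identity $\langle\mu,\varphi\,(\psi\circ f^n)\rangle=\langle\mu,\psi\,\Lambda^n\varphi\rangle$.

(2) Dinh and Sibony \cite{DS03} proved this lower bound under the condition
\[
\sum_n d_t^{-n}\int_{\Crit(f)\cap f^{-n}(U)}\omega_n^{k-1}<\infty.
\]
The general term is at most $\|dd^c\Lambda^n\log|\Jac f|\|_U$. By (B3) and Lemma \ref{l:sup}, applied to $\Lambda\log|\Jac f|$, the series is dominated by a convergent telescoping series. The bound is positive by Theorem \ref{t:main}(2).
\end{proof}

\subsection{Sharpness of the bound}\label{ss:examples}
Let $f=(g_1(z_1),\dots,g_k(z_k))$, where $g_i:D_i'\to D_i$ is proper of degree $e_i\geq1$ with bounded derivative, $D_i$ is a disc, and $D_i'\Subset D_i$. Expanding $\omega\wedge\omega_n^{k-1}$ gives
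\[
a_n\asymp\sum_{i=1}^k\mathrm{area}\big(g_i^{-n}(D_i)\big)\prod_{j\neq i}e_j^n.
\]
We also have $d_{k-1}=\max_i\prod_{j\neq i}e_j$. For the lower bound, take $S=[z_i=a]$, where $a$ does not escape under $g_i$. For the upper bound, note that the measure $e_j^{-n}(g_j^n)^*dd^c|z|^2$ on $g_j^{-n}(D_j)$ has bounded mass and density $e^{O(n)}$. Its logarithmic potential is thus $O(n)$ on $D_j$, and the Chern--Levine--Nirenberg inequality applies.

\medskip

(i) Take $f=(z_1^d,\dots,z_k^d)$, with $V$ the polydisc of radius $2$. Then $\lambda_{k-1}=d_{k-1}=d^{k-1}$ and $J=(S^1)^k$. The Haar measure on $\{0\}\times(S^1)^{k-1}$ is ergodic, has entropy $\log\lambda_{k-1}$, and gives no mass to $J$. So Theorem \ref{t:main}(1) is sharp in every dimension.

\medskip

(ii) Consider the nine discs of radius $1/5$ centred at the points $c=(a+ib)/2$, with $a,b\in\{-1,0,1\}$. Let $g$ map each of them onto the unit disc by $z\mapsto5(z-c)$, and set $f(z,w):=(g(z),w^{25})$. We find
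\[
\lambda_1=9,\qquad d_1=25,\qquad\sqrt{d_1d_t}=75,\qquad d_t=225.
\]
Since $\Lambda(\mathrm{Re}\,z)=\frac15\mathrm{Re}\,z$, we have $\gamma_0\geq1/5$ and $\beta\geq45$. Let $\mu_g$ be the equilibrium measure of $g$. The measure $\mu_g$, placed on the line $\{w=0\}$, is ergodic, has entropy $\log9$, and gives no mass to $J$. So $\log\lambda_1$ is the exact threshold, and it is smaller than both $\log d_1$ and $\log\beta$.

\medskip

(iii) Take $f=(2z_1,z_2^2,z_3^2)$. Then $d_2=d_t=4$, so the topological degree is not dominant, while $\lambda_2=2$. Here $J=\{0\}\times(S^1)^2$, and the Haar measure on $\{(0,0)\}\times S^1$ has entropy $\log2$. The threshold $\log\lambda_2$ is again exact.

\end{document}
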